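# Quorums and Ballots in Asynchronous Multiparty Session Types: Safety Is Decidable at Every Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Session types can describe participants that fail, but their guarantees stop short of the property for which consensus protocols exist: agreement. That property depends on quorums among arbitrarily many replicas, and on unbounded ballot numbers that are stored, forwarded and compared. We introduce asynchronous multiparty session types with both features. Participants may crash, replicas may recover, links may lose, duplicate and reorder messages, and failure detection may be arbitrarily wrong.

We prove that every regular safety property of these types is decidable, simultaneously for all numbers of replicas, all numbers of terms, and all quorum systems that meet a given intersection specification. No invariant has to be supplied. The types express Paxos, and Raft's election and commit rules over unbounded logs. The proof rests on a well-quasi-order for words equipped with monotone constraints on tuples of positions. We also locate the limits of the result: the problem is not multiply recursive, and it becomes undecidable if replicas get a second ballot register or a lower-bound test, or if safety is replaced by recurrence.

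*Keywords:* Session Types, Failure Handling, Consensus, Parameterised Verification.

## 1. Introduction

**Background.** Multiparty session types (MPST) [HYC08, SY19] reduce the verification of message-passing programs to the analysis of their types. Barwell, Hou, Yoshida and Zhou [BHYZ25] extend asynchronous MPST with crash-stop failures. Their theory assumes a fixed set of participants, reliable links and a perfect failure detector. They name crash-recovery and link failures as the next steps, and the type-checking of the consensus algorithms used in large systems as the eventual goal.

Reaching that goal takes more than a richer failure model. Paxos [Lam98] and Raft [OO14] are designed for any number of replicas, and their correctness rests on comparisons between unbounded ballots. Several session type systems can describe consensus algorithms [KGVG19, PNW22, BLP25], but agreement is not among their guarantees. Outside session types, the decision procedures that handle unbounded timestamps apply to fixed algorithm templates [MSB17, BW20], while deductive methods rely on an inductive invariant [PLSS17].

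**This Paper.** We consider sessions in which every *term* has its own leader, and the leaders of all terms interact concurrently with a population of replicas. Types have arbitrary finite control and treat ballots as data.

- A leader has any finite number of ballot registers, which it may copy, compare and send. It may collect replies from a quorum and select the one with the newest ballot.
- A replica has one ballot register. It may check that its ballot does not exceed one it receives, adopt a received ballot, even an older one, and report its own.

Quorums are specified by stating which kinds of quorum must intersect.

> **Main Theorem** (Theorems 4.10 and 5.1). Given such types, an intersection specification, and a finite automaton of bad traces, it is decidable whether every well-typed session avoids the bad traces, for every number of replicas and every quorum system that meets the specification.

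No participant is assumed reliable. To our knowledge, this is the first decidability result for protocols that combine unboundedly many replicas, intersecting quorums, and unbounded ballots that can be forwarded and compared.

The theorem concerns safety only, and assumes that replicas keep their state in stable storage. A positive verdict covers majority quorums, whereas a counterexample may use some other quorum system.

**Outline.**

- **Section 2** illustrates the types and the method.
- **Section 3** defines the calculus and its failure model.
- **Section 4** defines the types, proves decidability (Theorem 4.10), and establishes its limits (Theorem 4.11).
- **Section 5** transfers the result to typed processes.
- **Section 6** treats replicated logs in the style of Raft.

Section 7 discusses related work, and Section 8 concludes. Detailed proofs are in the appendices.

## 2. Overview

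Consider Paxos with values 0 and 1, and let u ∈ {∘, 0, 1}, where ∘ means that no value has been accepted. Replicas have type S_∘ and leaders have type L:

```
S_u = get . log_u . S_u  +  Σ_{v∈{0,1}} put_v . z := now . ok . S_v

L   = get ▷ { read({log_∘, log_0, log_1}, log_u)(x) . W_u }_u
W_v = put_v ▷ { write(ok)(y) . dec_v . end }          (v ∈ {0,1})
W_∘ = W_0 ⊕ W_1
```

The leader multicasts `get` and waits for a quorum of kind `read`. Each reply carries the replica's register z, and the leader branches on the label of a reply with the greatest z. It then asks the replicas to store a value, and decides if a quorum of kind `write` acknowledges. At either request it may instead time out. All we assume is that every `read` quorum meets every `write` quorum. Agreement says that no trace contains both dec₀ and dec₁.

We decide such properties in three steps.

1. Since replicas ignore outdated requests, every execution can be sorted by term.
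2. The population is replaced by the set of all behaviours a replica could have had. Each past quorum leaves an *obligation*: the set of states its members may now be in.
3. We search backwards from a violation, recording the upper bounds that future quorums impose on the ballots in past obligations.

The difficulty is termination of the search. Each bound is a *tuple* of ballots, and there is no limit on the number of tuples. Words equipped with relations on their positions are not in general well-quasi-ordered by embedding. Here, however, raising an upper bound only weakens it, and a single embedding, the rightmost one, raises all bounds as far as possible at once (Lemma 4.9).

## 3. Asynchronous Session Calculus with Quorums and Ballots

### 3.1. Syntax

There is one leader role and a finite, nonempty set of replicated roles. Each term τ ∈ ℕ has its own instance of the leader role. A *time* is a pair (τ, r) ∈ ℕ², ordered lexicographically, and we write 0 for (0, 0). Ballots, which we also call *stamps*, are times held as data.

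A leader has a finite set 𝒳 of stamp registers, ranged over by x and y. It includes the read-only registers `now` and `zero`. A replica has one stamp register, z.

**Definition 3.1** (Deployments). Fix a finite set of quorum *kinds* κ. An *intersection specification* ℐ is a finite set of words over kinds. It contains the empty word ε and every single kind, and is closed under permuting and deleting letters.

A *deployment* consists of a finite, nonempty set of replicas, each with a replicated role, and a family 𝒬_κ of sets of replicas for each kind κ. We require that Q₁ ∩ … ∩ Q_d ≠ ∅ whenever d ≥ 1, κ₁…κ_d ∈ ℐ, and each Q_j is a quorum of kind κ_j.

The kind `any` occurs in no word of length greater than one, so its quorums need only be nonempty.

Let m, a, b range over labels, `ev` over observable events, w over data variables, and e over data expressions. Expressions are total and may be nondeterministic. Leader processes are:

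```
g ::= κ(A, b)                                   guard (A a set of labels, b ∈ A)
P ::= m⟨e⟩ ▷ { g_j(x_j, w_j).P_j ; crash.P' }_{j∈J}     request
    | ev.P  |  x := y.P  |  if x ≤ y then P else P'
    | if e then P else P'  |  X(ẽ)  |  0
```

There are finitely many definitions X(w̃) = P. Replica processes are given by finitely many definitions of the form

```
Y(w̃) = Σ_{j∈J} m_j(w) [z ≤ x_j, e_j] . z := max U_j . a_j⟨e'_j⟩ . Y_j(ẽ_j)
```

where ∅ ≠ U_j ⊆ 𝒳 ∪ {z}. In a replica, a register in 𝒳 denotes the value carried by the request being served. A *session* gives an initial process for each role.

### 3.2. Operational Semantics

The network is a multiset of packets, so it imposes no order on delivery. Besides its process and its register z, each replica stores a *mark*: the time of the last request it served. The register and the mark are initially 0.

**Definition 3.2** (Session Reductions). The following steps may interleave arbitrarily.

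- **[r-term]** The leader of the next term τ starts, with `now` = (τ, 0) and all other registers 0. Initially, only term 0 has started.
- **[r-local]** A leader performs an event, assignment, conditional or call.
- **[r-send]** A leader at a request advances `now` from (τ, r) to (τ, r+1). It sends the label, the payload and its register valuation ν to every replica, and waits.
- **[r-serve]** A running replica whose mark is below ν(`now`) consumes a request, using a branch whose label matches and whose two conditions hold. It updates z and sets its mark to ν(`now`). Its reply carries its identity, the time ν(`now`), the reply label, the new z and a payload.
- **[r-gather]** A waiting leader takes a branch κ(A, b)(x, w). This requires replies for its current time from all members of some Q ∈ 𝒬_κ. Their labels must all lie in A, and one of them with the greatest stamp must have label b. That reply's stamp and payload are assigned to x and w.
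- **[r-suspect]** A waiting leader takes its `crash` branch.
- **[r-link]** A packet is lost or duplicated.
- **[r-crash]** A leader stops for good, or a replica goes down and loses the packets addressed to it.
- **[r-recover]** A replica resumes with its stored process, register and mark.

The `crash` branch comes from [BHYZ25]. Unlike there, it may be taken when nobody has crashed.

If a finite execution has started terms 0, …, n, its *trace* is u₀ ♯ u₁ ♯ … ♯ u_n, where u_τ lists the events performed by the leader of term τ.

## 4. Session Types with Quorums and Ballots

### 4.1. Types and Safety

Types retain labels and stamp operations, and omit data. They are given by finite systems of equations over the following syntax:

```
L ::= m ▷ { g_j(x_j).L_j ; crash.L' }_{j∈J}  |  ev.L  |  x := y.L
    | if x ≤ y then L else L'  |  L ⊕ L'  |  X  |  end

S  =  Σ_{j∈J} m_j [z ≤ x_j] . z := max U_j . a_j . S_j
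```

We omit the test z ≤ `now`, the update z := z, and the branch `crash.end`. We write κ(a) for κ({a}, a).

A *typing context* Γ assigns a type to each role and fixes ℐ. Let 𝒮 be its finite set of replica types. We regard Γ as a session with trivial payloads, in which ⊕ is a nondeterministic conditional.

**Definition 4.1** (Safety). Let ℬ be a finite automaton over events and ♯. A session is *safe for ℬ* if none of its finite executions, on any deployment, has a trace accepted by ℬ.

We now fix Γ and ℬ.

### 4.2. Sequential Semantics

A *control state* q pairs a program point of the leader type with a state of ℬ. It is *accepting* if that state of ℬ is accepting.

We compile the leader type into finitely many *moves* between control states. Each move has a request label, possibly a *gather* κ(A, b)(x), and a condition ψ(ν, ν′) on the old and new valuations.

- An event, assignment, conditional, choice or unfolding is one move, with ψ describing its effect. Events are read by ℬ.
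- A request is two moves. The first increases `now` by an arbitrary amount. The second carries the request label and one of the branches. For `crash` it changes no register. For a gather into x it allows only x to change.
- From every control state, a term change leads to the start of the leader type. It increases `now`, sets the other registers to the value of `zero`, and makes ℬ read ♯.

Except for the second move of a request, moves carry a dummy label that no replica serves. Every ψ depends only on the order among the values of ν and ν′. It therefore makes sense over any *chain*, that is, any linearly ordered set.

**Definition 4.2** (Reactions and Schedules). Consider a move with label m and valuations ν, ν′. A *local state* (S, z) has the following *reactions*.

- It may idle, giving no reply and remaining in (S, z).
- For each branch m[z ≤ x].z := max U.a.S′ of S with z ≤ ν(x), it may reply a and become (S′, z′). Here z′ is the greatest value of a member of U.

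If the move has a gather κ(A, b)(x), put t = ν′(x). A reaction is *eligible* if it replies with a label in A and z′ ≤ t. It is a *witness* if it replies b and z′ = t.

A *schedule* is a finite path of moves from the initial control state, with valuations in ℕ that start at 0 and satisfy the conditions ψ. A *thread* of a schedule starts in (S, 0), where S is the type of a replicated role, and chooses a reaction at each move.

A schedule is *realised* on a deployment if each replica can be given a thread for its role so that the following holds. For every gather of kind κ, there is a Q ∈ 𝒬_κ whose members all react eligibly, one of them as a witness.

**Lemma 4.3** (Sequentialisation). *Γ is unsafe for ℬ iff some schedule that ends in an accepting control state is realised on some deployment.*

*Proof.* Sort the steps of the leaders by term. See Appendix A.1. ∎

### 4.3. Eliminating the Deployment

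For a move and a set O of local states, let post(O) be the set of local states reached from O by a reaction. Let elig(O) be the set reached by an eligible reaction.

**Definition 4.4** (Summaries). A *summary* is a triple (q, ν, 𝒪), with ν : 𝒳 → ℕ. The component 𝒪 is a finite set of *obligations* (π, O), where π ∈ ℐ and O ⊆ 𝒮 × ℕ is finite. Exactly one obligation has π = ε, and we call its set E.

The initial summary has the initial control state, ν = 0, and no obligation other than (ε, E). Its set E consists of the pairs (S, 0) with S the type of a replicated role.

A move from q to q′ gives a step (q, ν, 𝒪) → (q′, ν′, 𝒪′) whenever ψ(ν, ν′) holds and, if the move has a gather, some element of E has a witness reaction. The new obligations are:

- (π, post(O)), for each (π, O) ∈ 𝒪; and
- if the move has a gather of kind κ, also (πκ, elig(O)), for each (π, O) ∈ 𝒪 with πκ ∈ ℐ.

A summary is *bad* if its control state is accepting and none of its obligations is empty.

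**Lemma 4.5** (Saturation). *Γ is unsafe for ℬ iff a bad summary is reachable.*

*Proof.* Use one replica for every thread. See Appendix A.2. ∎

### 4.4. Deciding Safety

For a chain D, a *test* is a map β : 𝒮 → D ∪ {⊥}, where ⊥ lies below all of D. Maps between chains are extended to fix ⊥. A set O of local states *passes* β if z ≤ β(S) for some (S, z) ∈ O.

**Definition 4.6** (Requirements). A *requirement* R = (q, D, ν, W, 𝒯) consists of a control state q, a finite chain D, a valuation ν : 𝒳 → D, a set W ⊆ 𝒮 × D, and a finite set 𝒯 of pairs (π, β), with π ∈ ℐ and β a test over D.

A summary (q, ν₁, 𝒪) belongs to ⟦R⟧ if there is a strictly increasing f : D → ℕ such that:

- **(R1)** ν₁ = f ∘ ν;
- **(R2)** (S, f(t)) ∈ E for all (S, t) ∈ W;
- **(R3)** O passes f ∘ β whenever (π, β) ∈ 𝒯 and (π, O) ∈ 𝒪.

Thus W lists the exact stamps that future witnesses need, and 𝒯 lists the upper bounds that future quorums impose.

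**Lemma 4.7** (Predecessors). *From a requirement R′ one can compute a finite set pre(R′) of requirements with the following property. A summary has a step into ⟦R′⟧ iff it belongs to ⟦R⟧ for some R ∈ pre(R′).*

*Proof.* The preimage of a test under a reaction is again a test. See Appendix A.3. ∎

**Definition 4.8** (Entailment). Let R = (q, D, ν, W, 𝒯) and R′ = (q′, D′, ν′, W′, 𝒯′). We write R ⪯ R′ if q = q′ and there is a strictly increasing h : D → D′ such that:

- **(E1)** ν′ = h ∘ ν;
- **(E2)** (S, h(t)) ∈ W′ for all (S, t) ∈ W;
- **(E3)** for each (π, β) ∈ 𝒯 there is (π, β′) ∈ 𝒯′ with β′ ≤ h ∘ β pointwise.

This relation is decidable. Moreover, R ⪯ R′ implies ⟦R′⟧ ⊆ ⟦R⟧: if f shows that a summary belongs to ⟦R′⟧, then f ∘ h shows that it belongs to ⟦R⟧.

The next lemma is the heart of the paper.

**Lemma 4.9** (Well-Quasi-Ordering). *Every infinite sequence R₀, R₁, … of requirements has indices i < j with R_i ⪯ R_j.*

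*Proof.* We use the following standard facts, due to Higman [Hig52]. Words over a finite alphabet are well-quasi-ordered by the subword order ⊑. Finite products and finite disjoint unions of well-quasi-orders are well-quasi-orders. The finite subsets of a well-quasi-order are well-quasi-ordered by *domination*: F ≤ F′ if every element of F lies below some element of F′.

Given R, identify D with {1, …, n}. Let w be the word of length n whose t-th letter is

w_t = ( {x | ν(x) = t}, {S | (S, t) ∈ W} ).

The alphabet is finite and independent of R. Write w[t..] for the suffix starting at position t. Let w[⊥..] be a special symbol, comparable only with itself. Replace every position in every test by the suffix that starts there:

F = { (π, (w[β(S)..])_{S∈𝒮}) | (π, β) ∈ 𝒯 }.

The elements of F are tuples of a fixed length. Order them by equality on π and by ⊑ on the other components. This is a well-quasi-order. Hence so is the order on triples (q, w, F) given by equality, ⊑ and domination. It suffices to show that (q, w, F) ≤ (q, w′, F′) implies R ⪯ R′.

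Let h be the *rightmost* embedding of w into w′. That is, h(n) is the last position of w′ with letter w_n. For t < n, h(t) is the last position before h(t+1) with letter w_t. This is well defined because w ⊑ w′. Since h preserves letters, (E1) and (E2) hold.

We claim that

w[t..] ⊑ w′[t′..] implies t′ ≤ h(t).  (∗)

Let k embed the first suffix into the second, with positions numbered as in w and w′. Then k(n) ≤ h(n), by the choice of h(n). Suppose that t ≤ i < n and k(i+1) ≤ h(i+1). Then k(i) is a position before h(i+1) with letter w_i, so k(i) ≤ h(i). By downward induction, t′ ≤ k(t) ≤ h(t), which proves (∗).

Now let (π, β) ∈ 𝒯. Domination gives (π, β′) ∈ 𝒯′ such that, for each S, either β(S) = β′(S) = ⊥ or w[β(S)..] ⊑ w′[β′(S)..]. In the second case, (∗) gives β′(S) ≤ h(β(S)). So the same h satisfies (E3) for all tests. ∎

**Theorem 4.10** (Decidability of Safety). *Given Γ and ℬ, it is decidable whether Γ is safe for ℬ.*

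*Proof.* A *target* is a requirement in which q is accepting, ν is onto D, W = ∅, and 𝒯 = {(π, β) | π ∈ ℐ}, where β is constantly ν(`now`). Up to isomorphism of chains, there are finitely many targets.

In a reachable summary, every stamp is at most the value of `now`. An obligation therefore passes the constant test iff it is nonempty. So a reachable summary is bad iff it belongs to ⟦R⟧ for some target R.

Build a list of requirements by offering it the targets, and then pre(R′) for every R′ that enters the list. An offered requirement R is appended unless some R₀ already in the list has R₀ ⪯ R. By Lemma 4.9, only finitely many are appended, so the construction terminates.

Let V be the union of ⟦R⟧ over the final list. A rejected requirement contributes nothing outside V. By Lemma 4.7, V therefore contains the summaries that satisfy a target, and is closed under predecessors. The same lemma shows that every summary in V can reach one that satisfies a target.

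By Lemma 4.5, Γ is unsafe iff the initial summary lies in V. This is decidable: all its stamps are 0, so (R1)–(R3) depend on f only through whether f sends the least element of D to 0. ∎

When Γ is unsafe, enumerating schedules finds a counterexample, and the proof of Lemma 4.5 supplies its deployment.

### 4.5. Alternative Modellings and Limits

**Theorem 4.11** (Limits of Decidability).

1. *Safety cannot be decided within any multiply recursive time bound. In particular, it has no primitive recursive decision procedure.*
2. *Safety is undecidable if replica branches may also test x ≤ z.*
3. *Safety is undecidable if replicas have two stamp registers, each with the tests and updates of Section 4.1, and a reply may carry either one.*
4. *For the types of Section 4.1, it is undecidable whether there are a deployment and an execution in which the leader of term 0 performs a given event infinitely often.*

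*Proof.* Replicas store the cells of a queue. See Appendix A.4. ∎

## 5. A Type System with Quorums and Ballots

### 5.1. Typing Rules

Let Θ declare a type for each process name, and identify type names with their definitions. The judgement ⊢ P : L is defined inductively.

- **[t-req]** A request has a request type with the same label if each of its branches occurs in that type with the same guard and register, and each continuation has the corresponding type. This includes the `crash` branch.
- **[t-pre]** Events, assignments and register conditionals are typed by the same constructor, applied to the types of their continuations.
- **[t-cond]** If ⊢ P : L and ⊢ P′ : L, then ⊢ if e then P else P′ : L.
- **[t-sub]** If ⊢ P : L_i for some i ∈ {1, 2}, then ⊢ P : L₁ ⊕ L₂.
- **[t-call], [t-0]** We have ⊢ X(ẽ) : Θ(X), and ⊢ 0 : L for every L.

A session is *typed by Γ* if three conditions hold.

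1. The body of each leader definition has its declared type.
2. Each branch of a replica definition Y becomes a branch of Θ(Y) when data are erased and its continuation Y_j is replaced by Θ(Y_j).
3. The initial process of each role has the type given by Γ.

### 5.2. Properties of Typed Sessions

**Theorem 5.1** (Soundness and Completeness). *Every session typed by Γ is safe for ℬ iff Γ is safe for ℬ. Hence the former property is decidable.*

*Proof.* Types simulate their processes, and Γ is itself implemented by a typed session. See Appendix B. ∎

## 6. Case Study: Replicated Logs

We model Raft's election and commit rules [OO14], with one candidate per term, fixed membership, and transfer of whole logs. A replica's stamp is the creation time of the last entry of its log. This orders logs as Raft does, by last term and then by length.

Two features go beyond Section 2. Voters compare their own stamp with the candidate's. A leader may also replicate an inherited log *without* restamping it, which can lower a replica's stamp.

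Logs are unbounded, but consistency reduces to three colours. Suppose two committed logs are incomparable under the prefix order. Mark the two entries at which they diverge with 0 and 1. Colour each log by its first marked entry, or by ∘ if it has none. Appending preserves the colours 0 and 1, and the two committed logs have colours 0 and 1. The execution therefore maps to one of the following context that performs both dec₀ and dec₁.

```
S_u    = get . log_u . S_u
       + vote [z ≤ x] . ok . S_u
       + Σ_v put_v . z := x . ok . S_v

L      = get ▷ { any(log_u)(x) . Cand_u }_u
Cand_u = vote ▷ { elect(ok)(y) . Old_u }
Old_u  = put_u ▷ { crash . Old_u }  ⊕  App_u
App_u  = ⊕_{v : u = ∘ or v = u}  x := now . New_v
New_u  = put_u ▷ { commit(ok)(y) . dec_u . (New_u ⊕ App_u) ;
                   crash . (New_u ⊕ App_u) }
```

Here u and v range over {∘, 0, 1}, and replicas start as S_∘. Every `elect` quorum meets every `commit` quorum. The request `get` gives the candidate the log of some replica, such as its own. Commitment is possible only in `New`, after the leader has appended an entry in its own term.

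Theorem 4.10 applies to this context and to any finite modification of it. We have not implemented the procedure, so we derive two of its verdicts by hand.

**The context satisfies agreement.** Each stamp always travels with one colour. Take the first event dec_v with v ∈ {0, 1} in a realised schedule. It follows a `put` of some stamp c, acknowledged by a quorum Q. At that point, c is the greatest stamp created by an append.

By induction over the remaining moves, every log with stamp at least c has colour v, and every later `put` carries a stamp at least c. Within the same term this is immediate. In a later term, the election quorum contains a member of Q. That member's stamp is at least c, and it checked z ≤ x. So the new leader starts from a log of colour v with stamp at least c, and its appends preserve both facts.

**Allowing `Old` to commit violates agreement.** Use three replicas with majority quorums.

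1. The first leader appends 0 with stamp c₁ and reaches only replica 1.
2. The second starts from the empty log and is elected by {2, 3}. It appends 1 with stamp c₂ > c₁ and reaches only replica 3.
3. The third inherits the first log and is elected by {1, 2}. It copies that log to {1, 2} and decides 0.
4. The fourth inherits the second log and is elected by {2, 3}, since c₁ ≤ c₂. It copies that log to {2, 3} and decides 1.

This is the scenario that motivates Raft's commit restriction [OO14, Fig. 8].

## 7. Related Work

**Multiparty Session Types with Failures.** Barwell et al. [BHYZ25] obtain safety, deadlock-freedom and liveness by projection from global types with crash branches. Our theory differs in three ways.

1. We analyse local types directly, following [SY19, BSYZ22].
2. We admit recovery, faulty links and false suspicions, and quantify over the number of replicas.
3. We decide application-level safety properties. We do not guarantee liveness, and our sessions have a leader–replica shape.

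Viering et al. [VHEZ21] allow false suspicions, given a reliable role. Le Brun and Dardha [LD23] type sessions over unreliable links. Kouzapas et al. [KGVG19] use broadcast and gather to type the communication structure of Paxos. Peters et al. [PNW22] and Bartl et al. [BLP25] type rotating-coordinator algorithms. None of these gives a decision procedure for agreement.

**Verification of Consensus Algorithms.** Marić et al. [MSB17] prove cutoffs for a language of consensus algorithms. Balasubramanian and Walukiewicz [BW20] characterise the correct algorithms in another such language. Both handle numerical thresholds and termination, which we do not. Their algorithms repeat a phase of prescribed form, in which a timestamp records the last update of a value and serves to select the newest one. We allow arbitrary finite control, together with forwarding and comparison of stamps.

Bertrand et al. [BGR26] show that parameterised verification is undecidable for their model of asynchronous round-based threshold algorithms. Padon et al. [PLSS17] check supplied invariants for Paxos in a decidable logic. We share their treatment of quorums through intersection axioms, which also underlies Flexible Paxos [HMS16]. Lemma 4.3 is an instance of communication closure [EF82, DDMW19].

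**Infinite-State Systems.** Lemma 4.5 adapts the copycat argument of parameterised verification, as used in [EGM13]. The backward search is the standard one for well-structured systems [ACJT96, FS01]. Our contribution to it is the class of requirements and Lemma 4.9, whose unlabelled case is close to Maclagan's theorem on monomial ideals [Mac01]. Broadcast networks with registers [DST13, GMW24] exhibit similar boundaries between decidability and undecidability, but have equality tests only and no quorums.

## 8. Conclusion and Future Work

We have shown that safety of leader-based consensus protocols can be decided from their session types, for all deployment sizes at once and under crash-recovery, faulty links and unreliable failure detection. What makes this possible is an asymmetry familiar from Paxos and Raft: holding an older ballot never prevents a replica from serving a request.

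Several problems remain. We have no matching upper bound on complexity. Theorem 4.11(4) rules out a general procedure for liveness, but leaves room for termination under specific synchrony assumptions. Reconfiguration of quorums, and incremental log repair with prefix tests, also lie outside the present types.

## Appendix A. Proofs for Section 4

### A.1. Sequentialisation (Lemma 4.3)

Take a finite execution whose trace is accepted by ℬ. Complete each pending request with its `crash` branch, which changes no trace. List the steps of the leaders term by term, keeping program order within each term, and insert term changes between them. With an accepting run of ℬ, this gives a path of moves to an accepting control state. Request times strictly increase along the path.

Marks survive crashes, so each replica serves requests in strictly increasing order of time. It therefore serves each request at most once, and in the order of the list. Give the replica the thread that reacts as it did to the requests it served, and idles at every other move.

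Every reply from this replica for a given time is a copy of the one it produced when serving that request. So the quorum in each [r-gather] step consists of eligible replicas and contains a witness. Finally, rename the finitely many times into ℕ by a strictly increasing map that fixes 0. All conditions are preserved, and we obtain a realised schedule.

Conversely, take a realised schedule. Every stamp in it is a current or earlier value of `now`, so the values of `now` can be renamed, in order, to the times prescribed by [r-term] and [r-send]. Execute the moves in sequence. Deliver each request to the replicas that do not idle, and drop the other copies. Since times increase, no mark prevents a request from being served. Finish the request with [r-gather] on the given quorum, or with [r-suspect]. This execution has the trace read by ℬ along the schedule. ∎

### A.2. Saturation (Lemma 4.5)

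Fix a schedule and apply the updates of Definition 4.4 along it. By induction on its length, the obligations are as follows. For each sequence of gather moves i₁ < … < i_d whose kinds spell a word π ∈ ℐ, there is an obligation (π, O). Its set O consists of the final local states of the threads that react eligibly at all of i₁, …, i_d. There are no other obligations. The induction uses that ℐ is closed under prefixes.

In particular, E is the set of final local states of all threads. Since a thread can always be extended by idling, the schedule is a path of summaries with no empty obligation at its end iff:

- **(a)** at each gather, some thread reacts as a witness; and
- **(b)** for all gathers i₁ < … < i_d whose kinds spell a word in ℐ, some thread is eligible at all of them.

If the schedule is realised on a deployment, (a) is immediate. For (b), take the thread of a replica common to the quorums used at those gathers.

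Conversely, assume (a) and (b). The schedule has finitely many threads. Take one replica for each, with a role matching its initial type. For each gather i, let Q_i be the set of all threads eligible at i. Let 𝒬_κ consist of the sets Q_i for the gathers i of kind κ.

To check Definition 3.1, take quorums whose kinds spell a nonempty word in ℐ. Remove repeated gathers and sort the rest by position. The resulting word is still in ℐ, so (b) gives a common member. By (a), each Q_i contains a witness. The schedule is therefore realised, and Lemma 4.3 completes the proof. ∎

### A.3. Predecessors (Lemma 4.7)

**Pulling back a test.** Fix a move with label m, a chain D, valuations ν, ν′ in D, and a test β over D. For a branch m[z ≤ x].z := max U.a.S′, define its *bound for β* to be:

- ⊥, if β(S′) = ⊥, or if ν(y) > β(S′) for some y ∈ U ∖ {z};
- otherwise, min(ν(x), β(S′)) if z ∈ U;
- otherwise, ν(x).

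A replica can take this branch and end with a stamp at most β(S′) exactly when its current stamp is at most this bound.

Let back(β)(S) be the maximum of β(S), which accounts for idling, and the bounds for β of all branches of S with label m.

If the move has a gather κ(A, b)(x), put t = ν′(x). Let back⁺(β)(S) be the maximum of the bounds for min(β, t) of the branches of S with label m and reply in A. The maximum of no bounds is ⊥.

These definitions use only comparisons, minima and maxima, so they commute with every strictly increasing f : D → ℕ. Hence, for every O ⊆ 𝒮 × ℕ, with reactions taken under f ∘ ν and f ∘ ν′:

- post(O) passes f ∘ β iff O passes f ∘ back(β);
- elig(O) passes f ∘ β iff O passes f ∘ back⁺(β).

The stamps in O need not lie in the range of f.

**Construction.** Let R′ = (q′, D′, ν′, W′, 𝒯′). The set pre(R′) contains, up to isomorphism, every (q, D, ν, W, 𝒯) obtained by choosing:

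1. a move from q to q′;
2. a chain D that extends D′ by at most |𝒳| + |W′| + 1 points;
3. a valuation ν : 𝒳 → D with ψ(ν, ν′);
4. a set W ⊆ 𝒮 × D such that every element of W′ is reached by a reaction from W and, if the move has a gather, some element of W has a witness reaction.

The set 𝒯 contains (π, back(β)) for each (π, β) ∈ 𝒯′. If the move has a gather of kind κ, it also contains (π, back⁺(β)) for each (πκ, β) ∈ 𝒯′. There are finitely many choices, and they can be enumerated.

Suppose that a summary C steps to C′ by this move, with valuations f ∘ ν and f ∘ ν′. The obligations of C′ are exactly those listed in Definition 4.4. The two equivalences above therefore give:

C′ satisfies (R3) for 𝒯′ under f iff C satisfies (R3) for 𝒯 under f.  (†)

**Soundness.** Let C ∈ ⟦R⟧ via f, where R ∈ pre(R′). The condition ψ holds of f ∘ ν and f ∘ ν′, and f maps reactions to reactions. By (R2) and choice 4, any required witness is available from E. So C steps to a summary C′ with valuation f ∘ ν′.

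The restriction of f to D′ satisfies (R1) for C′ by construction. It satisfies (R2) by choice 4, and (R3) by (†). Thus C′ ∈ ⟦R′⟧.

**Completeness.** Let C step to C′ ∈ ⟦R′⟧, and identify D′ with its image in ℕ. For each element of W′, choose an element of the set E of C from which it is reached. If the move has a gather, also choose an element of E with a witness reaction. Let W consist of the chosen elements.

Let ν be the valuation of C. Let D consist of D′, the values of ν, and the stamps in W. These choices meet conditions 1–4 and so define some R ∈ pre(R′). The inclusion of D in ℕ satisfies (R1) and (R2) for C by construction, and (R3) by (†). Thus C ∈ ⟦R⟧. ∎

### A.4. Limits of Decidability (Theorem 4.11)

We use two known facts about finite automata with FIFO channels.

- With one reliable channel, reachability of a control state is undecidable, also when the channel is required to be empty at the end [BZ83].
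- When channels may lose messages, control-state reachability cannot be decided within any multiply recursive time bound [CS08]. For this problem, losses may be postponed until the lost message is at the head of its channel.

In parts 1–3, the leader simulates such an automaton and performs the event `halt` on reaching its target. The automaton ℬ accepts the traces that begin with `halt`, so only term 0 matters.

**Part 1.** We describe one channel. Further channels use separate labels and registers.

To write a, the leader sends `write_a`. An unused replica that serves this request sets z := `now` and becomes a *cell* for a. A cell for a answers the request `read` with label a.

The leader keeps a register p, initially 0. To read a, it sends `read` and gathers any(a)(y). It stops if it times out or if y ≤ p. Otherwise it sets p := y and continues.

Each successful read thus returns the letter of an earlier write, and successive reads return strictly later writes. Regarding the skipped writes as lost, we obtain a run of the lossy channel system. Conversely, any finite lossy run is realised with one replica per write and singleton quorums. The reduction is polynomial, which proves the claim.

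**Part 2.** Extend the construction with kinds `w` and `f`, requiring only that each `w` quorum meets each `f` quorum.

- At each write, the leader must gather a `w` quorum of acknowledgements from the new cells.
- After each read, it sends `mark`. A cell with z ≤ p and p ≤ z may serve this request and become *done*.
- Before `halt`, it sends a request that only done replicas answer, and must gather an `f` quorum.

The leader stops if a required gather times out.

Suppose it performs `halt`. The quorum of each write contains a done replica. A replica becomes a cell only once, so this replica's stamp is the time of that write. Hence p took that value. No write was skipped or left unread, so the simulated run is reliable and ends with an empty channel.

Conversely, take such a run, which we may assume contains a write. Use one replica per write, singleton `w` quorums, and the whole population as the `f` quorum. This realises the run.

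**Part 3.** Return to the construction of part 1. Let the leader keep the time of the previous write in a register p′, initially 0. A new cell sets z₁ := p′ and z₂ := `now`. It answers `read` only if z₁ ≤ p, and its reply carries z₂.

Suppose p is the time of the i-th write, or 0 if i = 0. A cell of the j-th write passes its own test iff j ≤ i+1. Its reply passes the leader's test iff j ≥ i+1. So each read returns exactly the next write. With one replica per write, every reliable run is realised, and control-state reachability for a reliable channel reduces to unsafety.

**Part 4.** We follow the argument used for lossy systems in [AJ96, May03]. In the construction of part 1, allow a cell to be overwritten by a later write. Executions still give lossy runs. Moreover, an infinite loss-free run with bounded channel contents is now realised by finitely many replicas, by reusing cells that have been read.

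Given a deterministic Turing machine, build the following channel automaton. It first writes an end marker and an arbitrary number of blank cells. From then on, each write is matched by an earlier read, and the automaton rotates the channel to simulate the machine on this tape. It blocks if the tape is too short. Whenever the machine halts, the automaton performs `ev`, resets the tape to blank in one rotation, and restarts the simulation.

If the machine halts on blank input, a long enough tape gives a bounded, loss-free run that performs `ev` infinitely often.

Conversely, take a lossy run that performs `ev` infinitely often. After the first phase, the number of stored symbols never grows, and each loss reduces it. There are therefore only finitely many losses. Some reset and the simulation that follows it are then free of losses and end with `ev`, so the machine halts. ∎

## Appendix B. Proofs for Section 5

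**Proof of Theorem 5.1.** Typing ignores data, so it is preserved by substituting values for data variables.

Relate a state of a typed session to a state of Γ, on the same deployment, when the following hold. Corresponding participants have the same registers, marks, and running or waiting status. Each process has the corresponding type. The networks agree after payloads are erased. The initial states are related.

We check that each step of the session is matched by steps of Γ with the same events.

- A call or a data conditional needs no matching step, since its continuation has the same type.
- For any other leader prefix, the typing derivation ends with finitely many uses of [t-sub] below [t-req] or [t-pre]. The type resolves these choices and then performs the same step. By [t-req], it offers every gather branch that the process can take.
- A replica step is matched by the erased branch, which has the same stamp test and update, and no data condition.
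- Term creation, link faults, crashes and recoveries are copied directly.

So every trace of the session is a trace of Γ, and safety of Γ implies safety of the session.

Conversely, turn Γ into a session by adding trivial payloads and data conditions, replacing `end` by 0, and replacing ⊕ by a conditional on a nondeterministic Boolean. This session is typed by Γ and has the same traces. If all typed sessions are safe, then so is Γ. Decidability follows from Theorem 4.10. ∎
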